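\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\g}{\mathfrak g}
\newcommand{\hh}{\mathfrak h}
\newcommand{\bp}{\mathfrak b_+}
\newcommand{\np}{\mathfrak n_+}
\newcommand{\Np}{\mathfrak N_+}
\newcommand{\CC}{\mathbb C}
\newcommand{\YY}{\mathbb Y}
\newcommand{\GG}{\widehat{\mathbb G}_\lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\half}{\tfrac12}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}

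\begin{document}

\title[Direct proof for the $q$-deformed universal reduction]
{A direct computation of the $q$-deformed Drinfeld--Sokolov bracket
for matrices of complex size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Pirozerski and
Semenov-Tian-Shansky that the $q$-deformed Drinfeld--Sokolov reduction of
matrices of complex size $\lambda$ yields the $q$-deformed Gelfand--Dickey
bracket on symbols of degree $\lambda$. The bracket is computed at the given
value of $\lambda$, as the product of one row and one column. Neither the
theorem for $\mathfrak{gl}_n$ nor continuation from integer $\lambda$ is used.
\end{abstract}

\maketitle

\section{Introduction}

The second Adler--Gelfand--Dickey bracket \cite{A,GD} on scalar differential
operators of order $n$ has two classical descriptions. One is an explicit
formula in the algebra of pseudodifferential symbols. The other, due to Drinfeld
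and Sokolov \cite{DS}, is a Hamiltonian reduction (DS-reduction) of first order
$n\times n$ matrix operators. Khesin and Zakharevich \cite{KZ} extended the
first description to symbols of complex degree $\lambda$. Khesin and Malikov
\cite{KM} extended the second, using Feigin's algebra of matrices of complex
size \cite{F}, and showed that the two still agree.

For $q$-difference operators the reduction was constructed in \cite{FRS,SS},
and the scalar bracket was described by Pirozerski and Semenov-Tian-Shansky
\cite{PS1}. In \cite{PS2} the same authors introduced a loop algebra
$L\mathfrak{gl}_q^\lambda$ of complex size matrices and reduced it to the space
\[
\GG=\{L=D^\lambda+u_1D^{\lambda-1}+u_2D^{\lambda-2}+\cdots\},
\qquad D\,a(z)=a(qz)\,D .
\]
Their main result \cite[Theorems 6.1 and 6.2]{PS2} gives the reduced bracket
for a family of r-matrices, and states that exactly one member of the family
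satisfies the involutivity condition. That member produces the bracket
of \cite{PS1}.

The proof in \cite{PS2}, the only one we know of, follows the plan of
\cite{KM}. Two filtrations and continuation in $\lambda$ reduce the statement to
large integers $\lambda=n$. The theorem for $\mathfrak{gl}_n$ is taken from
\cite{PS1} and extended to a family of r-matrices. Finally, the infinite
r-matrix is matched with the finite one, which requires classifying the finite
r-matrices, diagonalizing a twisted cyclic shift and evaluating a sum over roots
of unity.

The proof below needs none of these steps. The matrix bracket is expressed
through $Z_\xi=\cL\xi-{}^h(\xi\cL)$, where $\xi$ is a gradient at the point
$\cL$ and $h$ is the dilation. At a companion matrix we write down a gradient
for which \emph{$Z_\xi$ has a single non-zero row, and this row is Adler's
expression for the scalar Hamiltonian field} (Lemma \ref{key}). Hence only the
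upper left corner of the r-matrix contributes, and the scalar formula can be
read off. The computation is valid for every complex $\lambda$.

The closest earlier argument is the proof for $\mathfrak{gl}_n$ in
\cite[Section 2]{PS1}. It also uses an explicit gradient at a companion matrix,
a device familiar from the differential case \cite{DS,Di}; there $Z_\xi$
occupies a row and a column. The literal semi-infinite analogue of that gradient
does not in general lie in $L\mathfrak{gl}_q^\lambda$. Ours differs from it by a
strictly upper triangular term which removes this defect. The preparatory
material is not new in substance: the trace is Bernstein's (see \cite{KM}), the
cross-section is found by the usual recursion \cite{DS,KM,PS2}, and the
r-matrices and the test for reducibility come from \cite{PS2}. We give short
proofs of all of it, so that no lemma of \cite{PS1,PS2} is assumed. Later work
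on the reduction includes \cite{DKV,IM,CS} for finite size, in the differential,
lattice and $q$-difference settings respectively, and \cite{R} for complex size
in the differential setting.

Section 2 describes the algebra and its trace, Section 3 the gauge orbits, and
Section 4 the r-matrices. The main theorems are stated and proved in Section 5.

Our notation is as follows. Fix $q$ with $0<|q|<1$, a value of $\ln q$, and
$\lambda\in\CC$. Let $K=\CC((z^{-1}))$ and $(h^wa)(z)=a(q^wz)$ for $w\in\CC$. On
matrices and symbols $h^w$ acts coefficientwise, and we also write ${}^hM$ for
$h(M)$. The constant term of $a\in K$ is denoted by $\int a$, and
$K'=\{a:\int a=0\}$. The inner product $\ip ab=\int ab$ is invariant under
$h^w$. For any inner product we put
\[
\Big\langle\!\Big\langle \binom{X_1}{X_2},\binom{Y_1}{Y_2}
\Big\rangle\!\Big\rangle=\ip{X_1}{Y_1}-\ip{X_2}{Y_2}.
\]

\section{The loop algebra of complex size matrices and its trace.}

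\subsection{Regular sequences.}
Let $\cA_0=\bigoplus_{n\in\mathbb Z}\CC[w]\,q^{nw}$ and $\cA=\cA_0((z^{-1}))$.
We regard elements of $\cA$ as $K$-valued functions of $w$. If $f(w)$ is in
$\cA$, so is $h^{\pm w}f(w)$.

The summands of $\cA_0$ are the generalized eigenspaces of the shift
$w\mapsto w+1$, with distinct eigenvalues $q^n$. This has two consequences.
First, an element of $\cA$ which vanishes at all large integers is zero: such
elements of $\cA_0$ form a shift-invariant subspace meeting each summand
trivially. Second, every element of $\cA$ has the form $F(w+1)-F(w)$ with
$F\in\cA$, since the difference operator maps each summand onto itself.

Call a sequence $(f_i)_{i\ge0}$ in $K$ \emph{$N$-regular} if there is
$f(w)\in\cA$, necessarily unique, with $f_i=f(i)$ for $i\ge N$. The partial sums
$\sum_{i=0}^{k-1}f_i$ then form an $N$-regular sequence in $k$. We denote its
interpolating function by $\sum_{i<w}f_i$. Thus
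\begin{equation}\label{sum}
\sum_{i<w+1}f_i-\sum_{i<w}f_i=f(w).
\end{equation}

\subsection{The algebra and the inner product.}

\begin{definition}\label{alg}
The space $\g=L\mathfrak{gl}_q^\lambda$ consists of the matrices
$M=(M_{ij})_{i,j\ge0}$ over $K$ such that for some $N\ge1$, called a
\emph{bound} for $M$,
\begin{enumerate}
\item $M_{ij}=0$ if $i-j>N$;
\item each diagonal $(M_{i,i+n})_i$ is $N$-regular, with interpolating function
$M^{(n)}(w)$;
\item $M^{(n)}(\lambda-l)=0$ for all integers $1\le l\le n$.
\end{enumerate}
Entries with a negative index are taken to be zero.
\end{definition}

\begin{remark}
In \cite{PS2} this algebra is the set of values at $t=\lambda$ of families
$M(t)$ with entries in $\cA$. These families satisfy (1) and (2) with
$M^{(n)}(w,t)\in(\cA_0\otimes\cA_0)((z^{-1}))$, and $M_{ij}(m)=0$ for integers
$N<i<m\le j$. The last condition says that $M^{(n)}(t-l,t)=0$ for $1\le l\le n$,
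which gives (3). Conversely, a matrix $M\in\g$ is the value of the family having
the same rows $i<N$ and the entries $M^{(n)}(i-t+\lambda)$ in the rows $i\ge N$.
So the two definitions agree.
\end{remark}

Let $\g_n\subset\g$ consist of the matrices supported on the $n$-th diagonal,
and let $M^{(n)}$ also denote the component of $M$ in $\g_n$. We write
$\hh=\g_0$, and $\bp$, $\np$ for the upper and the strictly upper triangular
matrices in $\g$. The projections onto the strictly upper, diagonal and strictly
lower parts are $\cP_+,\cP_0,\cP_-$. Put
\[
\Tr M=\int\sum_{i<\lambda}M_{ii},\qquad \ip MB=\Tr MB .
\]

\begin{proposition}
The space $\g$ is an algebra, $\Np=1+\np$ is a group, and $\Tr MB=\Tr BM$.
\end{proposition}

\begin{proof}
Let $M,B$ have the bound $N$. From row $2N$ on, the $k$-th diagonal of $MB$ is
given by the finite sum $\sum_{m+n=k}M^{(m)}(w)B^{(n)}(w+m)$. At $w=\lambda-l$,
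$1\le l\le k$, the first factor vanishes if $l\le m$ and the second if $l>m$.
Hence $MB\in\g$. If $M,B\in\bp$, the product keeps the bound $N$. Therefore the
geometric series inverts $1+M$ in $\Np$ when $M\in\np$.

For the trace it suffices to take $M\in\g_n$, $B\in\g_{-n}$, $n\ge0$. Then
\[
\sum_{i<w}(MB-BM)_{ii}=\sum_{l=1}^nM^{(n)}(w-l)\,B^{(-n)}(w-l+n)
\]
for large integers $w$, hence for all $w$. By (3), this vanishes at $w=\lambda$.
\end{proof}

All matrices with finitely many non-zero rows belong to $\g$, and on them $\Tr$
is the integral of the ordinary trace. Pairing with the matrices $vE_{ij}$,
$v\in K$, shows that the inner product is non-degenerate and that
$\bp^\perp=\np$. It is clearly $h$-invariant.

\section{Companion matrices as a cross-section of the gauge action.}

Let $\Lambda=\sum_iE_{i+1,i}$ and $\YY=\Lambda+\bp$. The gauge action
$\cL\mapsto{}^hT\cL T^{-1}$ of $\Np$ on $\g$ preserves $\YY$. The
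\emph{companion matrix} of $L\in\GG$ is
\[
\cC=\Lambda-\sum_{k\ge1}u_kE_{0,k-1}\in\YY .
\]
For $n\ge0$, $T\in\g_{n+1}$ and $f\in\g_n$ with entries $f_i=f_{i,i+n}$, put
\[
\partial T=\Lambda T-{}^hT\Lambda\in\g_n,\qquad
\sigma f=\sum_{i<\lambda}h^if_i\in K .
\]

\begin{lemma}\label{exact}
The map $\partial:\g_{n+1}\to\g_n$ is injective and its image is $\Ker\sigma$.
Thus every $f\in\g_n$ is uniquely of the form $\partial T+vE_{0n}$ with
$v\in K$. A bound for $f$ is also a bound for $T$.
\end{lemma}

\begin{proof}
In terms of $t_i=T_{i,i+n+1}$, the equation $\partial T=f$ reads
$t_{i-1}-ht_i=f_i$, with $t_{-1}=0$. Its only solution is
\begin{equation}\label{solve}
t_{i-1}=-h^{-i}\sum_{j=0}^{i-1}h^jf_j ,
\end{equation}
and it is $N$-regular if $f$ is. Condition (3) for $T$ says that
$\sum_{j<w}h^jf_j$ vanishes at $w=\lambda,\lambda-1,\dots,\lambda-n$. By
\eqref{sum} and condition (3) for $f$, all these values equal $\sigma f$. For
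the decomposition, note that $\sigma(vE_{0n})=v$.
\end{proof}

\begin{theorem}\label{cross}
For each $\cL\in\YY$ there is exactly one pair consisting of $T\in\Np$ and a
companion matrix $\cC$ such that ${}^hT\cL=\cC T$. In other words, the action on
$\YY$ is free and $\YY/\Np\simeq\GG$.
\end{theorem}

\begin{proof}
The $n$-th diagonal of the equation, $n\ge0$, is
\[
\partial T^{(n+1)}+\cC^{(n)}=\cL^{(n)}+\sum_{j=1}^n
\big({}^hT^{(j)}\cL^{(n-j)}-\cC^{(n-j)}T^{(j)}\big).
\]
Lemma \ref{exact} determines $T^{(n+1)}$ and $\cC^{(n)}\in KE_{0n}$ by
induction. A bound for $\cL$ serves for every $T^{(n)}$, so $T\in\Np$.
\end{proof}

Let $\pi:\YY\to\GG$ be the resulting projection. Apply the recursion to
$\cC+\varepsilon V$, where $\cC$ is a companion matrix and $V\in\bp$. Each
diagonal of the solution is a polynomial in $\varepsilon$, and all the
coefficients have a common bound. The terms linear in $\varepsilon$ give
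\begin{equation}\label{tangent}
V=\cC S-{}^hS\,\cC-\sum_{k\ge1}\dot u_kE_{0,k-1},\qquad S\in\np ,
\end{equation}
where $\dot u_k$ is the derivative of $u_k(\pi(\cC+\varepsilon V))$ at
$\varepsilon=0$.

\section{The matrix bracket and its r-matrices.}

A functional $\hat\varphi$ on $\g$ is \emph{smooth} if at each point $\cL$ it
has a gradient $\xi\in\g$, so that
$\frac{d}{d\varepsilon}\big|_0\hat\varphi(\cL+\varepsilon V)=\ip\xi V$ for all
$V\in\g$. Let $r_0$ be a skew-symmetric operator in $\hh$ commuting with $h$.
Put $r=\half(\cP_+-\cP_-)+r_0\cP_0$ and $r_\pm=r\pm\half$. The bracket to be
reduced is the twisted bracket of \cite{S}. For functionals with gradients
$\xi,\eta$ at $\cL$ it is
\begin{equation}\label{bracket}
\{\hat\varphi,\hat\psi\}(\cL)=\Pi_\cL(\xi,\eta)=
\left\langle\!\!\left\langle
\begin{pmatrix}r&-hr_+\\ h^{-1}r_-&-r\end{pmatrix}
\binom{\cL\xi}{\xi\cL},\binom{\cL\eta}{\eta\cL}
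\right\rangle\!\!\right\rangle .
\end{equation}
It is visibly skew-symmetric. We shall not need the Jacobi identity.

Put $Z_\xi=\cL\xi-{}^h(\xi\cL)$. Adding
$\half\ip{\cL\xi}{\cL\eta}-\half\ip{\xi\cL}{\eta\cL}=0$ to \eqref{bracket} turns
the diagonal blocks into $r_+$ and $-r_-$. Therefore
\begin{equation}\label{Zform}
\Pi_\cL(\xi,\eta)=\ip{r_+Z_\xi}{\cL\eta}-\ip{r_-Z_\xi}{{}^h(\eta\cL)}
=\ip{r_-Z_\xi}{Z_\eta}+\ip{Z_\xi}{\cL\eta}.
\end{equation}
Call $\xi$ \emph{basic} at $\cL$ if $Z_\xi\in\bp$. This means that $\xi$ is
orthogonal to the gauge orbit, because
\begin{equation}\label{orbit}
\ip\xi{\cL S-{}^hS\cL}=-\ip{Z_\xi}{{}^hS},\qquad S\in\np .
\end{equation}
For basic $\xi,\eta$ formula \eqref{Zform} becomes
\begin{equation}\label{basic}
\Pi_\cL(\xi,\eta)=\ip{(r_0-\half)Z_\xi^{(0)}}{Z_\eta^{(0)}}+\ip{Z_\xi}{\cL\eta}.
\end{equation}

We now specify $r_0$. Let $\rho$ be a skew-symmetric operator in $K$ commuting
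with $h$. The eigenspaces of $h$ are the lines $\CC z^m$, so
$\rho z^m=\rho_mz^m$. Skew-symmetry then gives $\rho_{-m}=-\rho_m$ and
$\rho\sum a_mz^m=\sum\rho_ma_mz^m$. In particular, $\rho$ kills constants and
commutes with $h^\lambda$. Define $G:\hh\to\hh$ and $\iota:K\to\hh$ by
\[
(Gf)_i=-h^{-i}\sum_{j=0}^{i-1}h^jf_j,\qquad
\iota v=\diag(v,h^{-1}v,h^{-2}v,\dots).
\]
Then $\ip{\iota v}f=\ip v{\sigma f}$ and $\sigma\iota=\lambda$. Put
\begin{equation}\label{r0}
r_0^\rho=-\half+G+\iota\,(\rho+\half)\,\sigma .
\end{equation}
This operator commutes with $h$, and $\rho$ is its upper left corner:
\begin{equation}\label{corner}
\big(r_0^\rho(vE_{00})\big)_{00}=\rho v .
\end{equation}

\begin{remark}\label{dictionary}
In \cite{PS2} the operator $G$ is called $A^{-1}$ and the space $\iota K$ is
called $U$. For $\lambda\ne0$ the orthogonal projection onto $U$ is
$\cP_U=\lambda^{-1}\iota\sigma$. So \eqref{r0} is the r-matrix
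$-\half+A^{-1}+(\bar B+\frac\lambda2)\cP_U$ of that paper, with
$\bar B=\lambda\rho$.
\end{remark}

\begin{proposition}\label{reduce}
\leavevmode
\begin{enumerate}
\item The operator $r_0^\rho$ is skew-symmetric.
\item Let $T\in\Np$. Replacing $\cL,\xi,\eta$ by ${}^hT\cL T^{-1}$,
$T\xi\,{}^hT^{-1}$, $T\eta\,{}^hT^{-1}$ takes basic elements to basic elements
and preserves the value \eqref{basic}.
\item Let $\cL\in\YY$ and $\eta\in\np$. Then $\eta$ is basic, and for
$r_0=r_0^\rho$ we have $\Pi_\cL(\xi,\eta)=0$ for every basic $\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Split the sum $\sum_{i,j=0}^{k-1}\ip{h^if_i}{h^jg_j}$ into the parts $i=j$,
$i<j$, $i>j$, and evaluate the interpolating functions at $k=\lambda$. This
gives
\[
\ip{\sigma f}{\sigma g}=\ip fg-\ip{Gf}g-\ip f{Gg}.
\]
Hence $-\half+G+\half\iota\sigma$ is skew-symmetric, and so is
$\iota\rho\sigma$.

(2) The matrices $Z_\xi$, $Z_\eta$, $\cL\eta$ get conjugated by ${}^hT$. This
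preserves the inner product and the diagonal of an upper triangular matrix.

(3) Both $\cL\eta$ and $\eta\cL$ lie in $\bp$, with diagonals
$\Lambda\eta^{(1)}$ and $\eta^{(1)}\Lambda$. So $\eta$ is basic and
$f=Z_\eta^{(0)}$ equals $\partial\eta^{(1)}$. By Lemma \ref{exact} and
\eqref{solve}, $\sigma f=0$ and $\Lambda\eta^{(1)}=Gf$. For any $r_0$, formula
\eqref{basic} now gives
\begin{equation}\label{conormal}
\Pi_\cL(\xi,\eta)=\ip{Z_\xi^{(0)}}{(G-\half-r_0)f}
=\ip{Z_\xi^{(0)}}{(r_0^\rho-r_0)\,\partial\eta^{(1)}},
\end{equation}
which vanishes for $r_0=r_0^\rho$.
\end{proof}

Parts (2) and (3) give the two conditions under which, in the language of
\cite{PS2}, the bracket admits the DS-reduction. The bracket of two invariant
functionals is invariant, and it vanishes on $\YY$ if one of them is constant
on $\YY$.

\section{Computation of the reduced bracket and its uniqueness.}

\subsection{Statement of the theorems.}
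Consider the algebra of symbols $B=\sum_{i\le N}b_iD^i$, $b_i\in K$, with
$Db=(hb)D$. Let $P_+,P_0,P_-$ be the projections onto the positive, zero and
negative powers of $D$. We write
\[
B_+=P_+B,\quad B_0=P_0B,\quad B_{(-)}=B-B_+,\quad
R=\half(P_+-P_-),\quad P_0'B=B_0-\textstyle\int B_0 .
\]
The inner product $\ip B{B'}=\int(BB')_0$ is symmetric, since $\int$ is
$h$-invariant.

Write $L\in\GG$ as $L=WD^\lambda$, where $W=\sum_{k\ge0}u_kD^{-k}$ and $u_0=1$.
A functional $\varphi$ on $\GG$ is a polynomial in the Laurent coefficients of
the $u_k$. Its variation is a finite sum
$\delta\varphi=\sum_{k\ge1}\int x_k\,\delta u_k$. Its gradient and its left and
right gradients are
\[
d\varphi=D^{-\lambda}X,\quad X=\sum_{k\ge1}D^kx_k;\qquad
\nabla\varphi=L\,d\varphi=WX,\quad
\nabla'\varphi=d\varphi\,L=h^{-\lambda}(XW).
\]
A \emph{lift} of $\varphi$ is any smooth functional on $\g$ equal to
$\varphi\circ\pi$ on $\YY$. The gauge invariant extensions used in \cite{PS2}
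are a special case.

\begin{theorem}\label{main}
Let $\lambda\in\CC$, let $\rho$ be a skew-symmetric operator in $K$ commuting
with $h$, and take $r_0=r_0^\rho$ in \eqref{bracket}. Every functional on $\GG$
has a lift. For any lifts of $\varphi$ and $\psi$ we have
$\{\hat\varphi,\hat\psi\}=\{\varphi,\psi\}_\rho\circ\pi$ on $\YY$, where
\begin{equation}\label{scalar}
\{\varphi,\psi\}_\rho=
\left\langle\!\!\left\langle
\begin{pmatrix}
R+\rho P_0'&-(\rho+\half)h^{\lambda}P_0'\\[2pt]
(\rho-\half)h^{-\lambda}P_0'&R-\rho P_0'
\end{pmatrix}
\binom{\nabla\varphi}{\nabla'\varphi},\binom{\nabla\psi}{\nabla'\psi}
\right\rangle\!\!\right\rangle .
\end{equation}
\end{theorem}

Suppose that $\lambda$ is generic, that is,
$\lambda\notin\frac{2\pi i}{\ln q}\mathbb Q$. Then $1-h^\lambda$ is invertible
on $K'$ and we may write
\begin{equation}\label{Delta}
\rho=\frac12\,\frac{1+h^\lambda}{1-h^\lambda}\,P_0'+\Delta ,
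\end{equation}
where $\Delta$ is an arbitrary skew-symmetric operator commuting with $h$. On
$K'$ we have
\[
\rho+\half=\frac1{1-h^\lambda}+\Delta,\qquad
\rho-\half=\frac{h^\lambda}{1-h^\lambda}+\Delta .
\]
With this substitution and Remark \ref{dictionary}, Theorem \ref{main} gives
Theorem 6.1 of \cite{PS2}. For $\Delta=0$, formula \eqref{scalar} is the
generalized $q$-deformed Gelfand--Dickey bracket of \cite{PS1}.

Write the matrix in \eqref{scalar} as
$\left(\begin{smallmatrix}R+aP_0&bP_0\\ cP_0&R+dP_0\end{smallmatrix}\right)$.
The \emph{involutivity condition} of \cite{PS1,PS2} is $a+b=c+d$. The next
statement is Theorem 6.2 of \cite{PS2}.

\begin{theorem}\label{unique}
For generic $\lambda$, the bracket \eqref{scalar} satisfies the involutivity
condition if and only if $\Delta=0$ in \eqref{Delta}.
\end{theorem}

\begin{proof}
The operator $a+b-c-d$ kills constants, and so does $\Delta$. On $K'$ it equals
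\[
(2-h^\lambda-h^{-\lambda})\rho-\half(h^\lambda-h^{-\lambda})
=-h^{-\lambda}(1-h^\lambda)^2\Delta ,
\]
and the factor in front of $\Delta$ is invertible.
\end{proof}

\subsection{The gradient at a companion matrix.}
Fix $L=WD^\lambda$ and its companion matrix $\cC$. We identify a row
$(v_0,v_1,\dots)$ with the symbol $v=\sum_jv_jD^{-j}$. The row $v\,\cC$ has the
entries $v_{j+1}-v_0u_{j+1}$, so
\begin{equation}\label{row}
{}^h(v\,\cC)=D\,(v-v_0W).
\end{equation}
For a functional $\varphi$ with $X$ as above, and for $k\ge0$, put
\begin{equation}\label{Q}
Q_k=(D^{-k}X)_+W-D^{-k}(XW)_+=D^{-k}(XW)_{(-)}-(D^{-k}X)_{(-)}W .
\end{equation}
The second expression shows that $Q_k$ is a row, and that its initial entry is
$-x_k$ when $k\ge1$.

\begin{lemma}\label{key}
Let $\xi$ be the matrix with the rows $Q_1,Q_2,Q_3,\dots$. Then:
\begin{enumerate}
\item $\xi\in\g$;
\item at the point $\cC$ all rows of $Z_\xi$ vanish except the top one, which is
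\[
H=W(XW)_+-(WX)_+W=(WX)_{(-)}W-W(XW)_{(-)};
\]
\item the derivative of $\varphi\circ\pi$ at $\cC$ along any $V\in\bp$ equals
$\ip\xi V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X$ have degree at most $N$, and write $(XW)_+=\sum_{m=1}^Nb_mD^m$. For
$i\ge N$, row $i$ of $\xi$ is $-D^{-i-1}(XW)_+$. Its only non-zero entries are
$\xi_{i,i+1-m}=-h^{-i-1}b_m$, $1\le m\le N$. So every diagonal is $N$-regular,
and $\xi^{(n)}(w)=0$ for $n>0$. Thus Definition \ref{alg} holds with the
bound $N$.

(2) We have $D\big((D^{-k-1}X)_++x_{k+1}\big)=(D^{-k}X)_+$. Hence \eqref{row}
gives
\[
{}^h(Q_{k+1}\cC)=D\,(Q_{k+1}+x_{k+1}W)=Q_k ,
\]
and ${}^h(\xi\cC)$ has the rows $Q_0,Q_1,Q_2,\dots$. The rows of $\cC\xi$ are
$-\sum_{k\ge1}u_kQ_k,\ Q_1,\ Q_2,\dots$. In the difference only the top row
survives. It equals $-\sum_{k\ge0}u_kQ_k$, which is $H$ by \eqref{Q}.

(3) By (2), $\xi$ is basic. Pair \eqref{tangent} with $\xi$ and use
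\eqref{orbit}. Since $\xi_{k-1,0}=-x_k$, we get
$\ip\xi V=\sum_k\int x_k\dot u_k$, which is the required derivative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{key}, the derivative of $\varphi\circ\pi$ is represented by an
element of $\g$ at each companion matrix. By gauge invariance the same holds at
each point of $\YY$. So
$\cL\mapsto\varphi\big(\pi(\Lambda+(\cP_0+\cP_+)\cL)\big)$ is a lift.

Gauge transformations are linear and take lifts to lifts. At a companion matrix
$\cC$, the gradient of any lift of $\varphi$ differs from the matrix $\xi$ of
Lemma \ref{key} by an element of $\bp^\perp=\np$; in particular it is basic. By
Theorem \ref{cross} and Proposition \ref{reduce}, it therefore suffices to
compute $\Pi_\cC(\xi,\eta)$. Here $\eta$ is built in the same way from
$d\psi=D^{-\lambda}Y$, $Y=\sum_kD^ky_k$. Put
\[
p=(WX)_0,\quad p'=(XW)_0,\quad s=(WY)_0,\quad s'=(YW)_0 .
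\]

We evaluate the two terms of \eqref{basic}. By Lemma \ref{key},
$Z_\xi^{(0)}=(p-p')E_{00}$ and $Z_\eta^{(0)}=(s-s')E_{00}$. By \eqref{corner},
the first term is $\ip{(\rho-\half)(p-p')}{s-s'}$. The second term is the
integral of the product of the row $H$ with the initial column of $\cC\eta$. The
initial column of $\eta$ is $(-y_1,-y_2,\dots)$, so that of $\cC\eta$ is
$(s,-y_1,-y_2,\dots)$. The second term is thus $\ip{p-p'}s-\ip HY$. Altogether,
\begin{equation}\label{answer}
\begin{split}
\Pi_\cC(\xi,\eta)={}&\ip{(WX)_++(\rho+\half)(p-p')}{WY}\\
&-\ip{(XW)_++(\rho-\half)(p-p')}{YW}.
\end{split}
\end{equation}

It remains to bring this to the form \eqref{scalar}. Substitute
$P_+=R+\half-\half P_0$ and use $\ip{WX}{WY}=\ip{XW}{YW}$. The result is
\[
\ip{R(WX)+\rho p-(\rho+\half)p'}{WY}-\ip{R(XW)+(\rho-\half)p-\rho p'}{YW}.
\]
Applying $h^{-\lambda}$ to both arguments of the second inner product, we obtain
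\eqref{scalar} with $P_0$ in place of $P_0'$. Since $\rho$ kills constants, the
two versions differ by $\half\big((\int p)(\int s')-(\int p')(\int s)\big)$.
This is zero, because $\int p=\int p'$ and $\int s=\int s'$.
\end{proof}

\begin{remark}
The number $\lambda$ does not occur in \eqref{answer}. In the coordinates $u_k$
the reduced bracket depends only on the corner $\rho$ of the r-matrix. The size
of the matrices enters only when the involutivity condition selects $\rho$.
\end{remark}

\subsection{Completeness of the family of r-matrices.}
The same formulas show that nothing was lost by taking $r_0$ in the form
\eqref{r0}. The following is the counterpart of \cite[Theorem 5.4]{PS2}, with
reducibility understood as independence of the lifts. It was not used above.

\begin{proposition}
Let $r_0$ be skew-symmetric and commute with $h$. Suppose that the restriction
of $\{\hat\varphi,\hat\psi\}$ to $\YY$ never depends on the choice of the lifts.
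Then $r_0$ defines the same bracket on $\g$ as $r_0^\rho$, where
$\rho v=(r_0(vE_{00}))_{00}$.
\end{proposition}

\begin{proof}
The operator $\rho$ is skew-symmetric and commutes with $h$. Consider the skew
form $\omega(f,g)=\ip f{(r_0^\rho-r_0)g}$ on $\hh$. We always have
$\Tr Z_\xi=0$. By \eqref{Zform}, it is therefore enough to prove that $\omega$
vanishes on
\[
\{f\in\hh:\Tr f=0\}=\partial\g_1\oplus K'E_{00}.
\]
This decomposition follows from Lemma \ref{exact}, since $\Tr f=\int\sigma f$.
On the second summand $\omega$ vanishes by \eqref{corner}.

A lift remains a lift after adding $\ip\eta{\cL-\Lambda}$ with $\eta\in\np$. So
\eqref{conormal} gives $\omega(Z_\xi^{(0)},\partial\g_1)=0$ whenever $\xi$ is
the gradient of a lift at a companion matrix. For the lifts of $0$, the element
$Z_\xi^{(0)}$ runs over $\partial\g_1$. For $\varphi=\int u_1$ we have $X=D$,
and Lemma \ref{key} gives $Z_\xi^{(0)}=(u_1-hu_1)E_{00}$. This runs over
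$K'E_{00}$ as $u_1$ varies.
\end{proof}

\end{document}
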